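\documentclass{amsart}
\usepackage{amssymb,amsfonts,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\df}{\mathrm{d}}
\newcommand{\Ric}{\mathrm{Ric}}
\newcommand{\Hess}{\mathrm{Hess}\,}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\Ao}{A^{\circ}}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Radially flat Weyl tensor]{On warped product Einstein metrics with radially flat Weyl tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
He, Petersen and Wylie showed that a $(\lambda,n+m)$-Einstein manifold with harmonic Weyl tensor and $W(\nabla w,\cdot,\cdot,\nabla w)=0$ is a warped product with Einstein fiber. In this paper we study the second condition by itself. We show that it implies the first on every complete four dimensional example. In higher dimensions it does so when the boundary is non-empty, when $w$ has a non-degenerate local extremum, or when $\nabla w$ is an eigenvector of the Ricci tensor on an open set. As an application, the condition $W(\nabla w,\cdot,\cdot,\cdot)=0$ alone characterizes these warped products, even locally, in all dimensions $n\geq 4$.
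\end{abstract}

\maketitle

\section{Introduction}

Let $m\geq 1$. Following \cite{HPW}, we call $(M^n,g,w)$ a \emph{$(\lambda,n+m)$-Einstein manifold} if $(M,g)$ is a complete connected Riemannian manifold, which may have boundary, and $w$ is a smooth function, positive in the interior and zero on $\partial M$, such that
\begin{equation}\label{QE}
\Hess w=\frac{w}{m}(\Ric-\lambda g).
\end{equation}
It is \emph{trivial} if $w$ is constant. These spaces, also known as $m$-quasi-Einstein manifolds \cite{CSW}, are the bases of Einstein warped products when $m\geq 2$ is an integer. For $m=1$ they include the static metrics. We say that the Weyl tensor $W$ is \emph{radially flat} if
\begin{equation}\label{RF}
W(\nabla w,\cdot,\cdot,\nabla w)=0.
\end{equation}
Our starting point is the main theorem of \cite{HPW}.

\begin{theorem}[He--Petersen--Wylie]\label{thmHPW}
Let $m>1$. A non-trivial, simply connected $(\lambda,n+m)$-Einstein manifold whose Weyl tensor is harmonic and radially flat has the form
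\begin{equation}\label{WP}
g=\df t^2+\psi^2(t)g_L,\qquad w=w(t),\qquad g_L\text{ Einstein}.
\end{equation}
\end{theorem}

The effect of dropping radial flatness is now understood. Manifolds with harmonic Weyl tensor were classified by Shin \cite{Shin} for $n=4$ and by Cao, Li and Siene \cite{CLS} for $n\geq5$, and the list contains Riemannian products which are not of the form \eqref{WP}.

The results we know of that relax harmonicity replace it with another differential condition on the curvature. Chen and He \cite{ChenHe} treat compact Bach flat manifolds. Other authors strengthen \eqref{RF} to the condition of \emph{zero radial Weyl curvature},
\begin{equation}\label{ZR}
W(\nabla w,\cdot,\cdot,\cdot)=0,
\end{equation}
which Catino \cite{Catino} had used together with harmonicity. Baltazar and Matos Neto \cite{BM} assume \eqref{ZR}, $\lambda=0$, $\Ric\geq0$ and $\mathrm{div}^4W=0$. Di\'ogenes, Gadelha and Ribeiro \cite{DGR} work on compact manifolds with boundary and combine \eqref{ZR} with constant scalar curvature or with a fourth order divergence condition.

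We show that in the following situations \eqref{RF} needs no such supplement.

\begin{theorem}\label{thmMain}
Let $(M^n,g,w)$ be a non-trivial $(\lambda,n+m)$-Einstein manifold with $n\geq4$, $m\geq1$ and $W(\nabla w,\cdot,\cdot,\nabla w)=0$. Suppose that one of the following holds:
\begin{enumerate}
\item $n=4$;
\item $\partial M\neq\emptyset$;
\item $w$ has a non-degenerate local maximum or minimum;
\item $\nabla w$ is an eigenvector of $\Ric$ on some non-empty open set.
\end{enumerate}
Then the Weyl tensor is harmonic, and \eqref{WP} holds around every interior regular point of $w$. If $n=4$, then $W=0$. If $m>1$ and $M$ is simply connected, then \eqref{WP} holds globally.
\end{theorem}

In particular, the hypothesis of harmonic Weyl tensor can be deleted from Theorem \ref{thmHPW} in dimension four, and in every dimension $n\geq 4$ when there is a boundary. Case (4) comes from a local result, on which the other cases also rely.

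\begin{theorem}\label{thmLocal}
Let $n\geq4$ and $m\geq1$. Let $w>0$ be a non-constant solution of \eqref{QE} and \eqref{RF} on a connected manifold $(M^n,g)$, not necessarily complete. The following are equivalent:
\begin{enumerate}
\item[(a)] $\nabla w$ is an eigenvector of $\Ric$ on some non-empty open set;
\item[(b)] $W(\nabla w,\cdot,\cdot,\cdot)=0$;
\item[(c)] the Weyl tensor is harmonic;
\item[(d)] \eqref{WP} holds around every regular point of $w$.
\end{enumerate}
\end{theorem}

\begin{remark}
Since \eqref{ZR} contains \eqref{RF}, zero radial Weyl curvature by itself implies harmonic Weyl tensor. Hence the assumptions on $\mathrm{div}^4W$ in \cite{BM} and \cite{DGR} are automatically satisfied. For general metrics neither of these two conditions implies the other \cite{Horacio}. For gradient Ricci solitons the implication from (b) to (c) is stated in a preprint of Li and Yu \cite{LiYu}. We do not use their argument, and our proof covers solitons as well, see Remark \ref{remSoliton}.
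\end{remark}

\begin{remark}
The restriction $n\geq4$ is needed in Theorem \ref{thmLocal}. When $n=3$ the condition \eqref{RF} is empty, and Section 3 of \cite{HPW} contains local solutions which satisfy (a) but not (d).
\end{remark}

\begin{remark}\label{remOpen}
One would like Theorem \ref{thmMain} to hold for all $n\geq4$ with none of the assumptions (2)--(4). We prove this only for $n=4$. For $n\geq5$ we have neither a proof nor a counterexample. The difficulty lies in the terms $W(A,A)$ and $\mathcal E$ of Proposition \ref{propFormulas}, which vanish when $n=4$ and have no evident sign otherwise.
\end{remark}

\begin{remark}
Several of our tools come from earlier work. The conformal change in section 2 is the one used in \cite{CMMR} and \cite{Catino}. After this change, \eqref{RF} is a Riemannian version of the ``purely magnetic'' condition for irrotational fluids in general relativity. Splitting the Bianchi identities along the flow and examining the resulting constraints is the standard method there, see \cite{MLE}, \cite{VdB}, \cite{Wylleman}, \cite{WV}. Making warping functions polynomial, as we do in section 3, is a device also used for multiply warped products, see \cite{Horacio} and its references. In our setting the level sets are not known to be products.
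\end{remark}

The paper has four more sections. Section 2 derives three formulas from \eqref{RF}. Section 3 proves Theorem \ref{thmLocal}. Section 4 deals with the boundary and with non-degenerate extrema. Section 5 treats dimension four and completes the proof of Theorem \ref{thmMain}.

\section{Formulas for a radially flat Weyl tensor}

In this section we work out what the Bianchi identities say when \eqref{RF} holds. The letter $K$ denotes positive constants that may change from line to line.

We use three known facts about \eqref{QE}, all found in Section 2 of \cite{HPW}. The function $\mu=w\Delta w+(m-1)|\nabla w|^2+\lambda w^2$ is constant \cite{KimKim}. Both $g$ and $w$ are real analytic in the interior, so the regular points of a non-constant $w$ are dense. Finally, $\nabla w\neq0$ on $\partial M$. With $\phi=\log w$ the first fact reads
\begin{equation}\label{eqF}
\Delta\phi+m|\nabla\phi|^2=F,\qquad F:=\mu w^{-2}-\lambda .
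\end{equation}

Set $\nu=m/(n-2)$, $\alpha=m(1+\nu)>0$ and $\hat g=w^{2\nu}g$. The formulas for a conformal change \cite[1.159]{Besse}, with \eqref{QE} and \eqref{eqF}, give
\begin{equation}\label{ES}
\widehat{\Ric}=\alpha\,\df\phi\otimes\df\phi+V(\phi)\hat g,\qquad \hat\Delta\phi=U(\phi),
\end{equation}
where
\[
U(\phi)=e^{-2\nu\phi}(\mu e^{-2\phi}-\lambda),\qquad
V(\phi)=e^{-2\nu\phi}\big((1+\nu)\lambda-\nu\mu e^{-2\phi}\big).
\]
These functions are analytic on $\mathbb R$ and satisfy
\begin{equation}\label{pot}
\begin{gathered}
2\alpha U=(n-2)V',\qquad |V(\phi)|\leq Ke^{K|\phi|},\\
U'(\phi_0)=-2V(\phi_0)\quad\text{whenever } U(\phi_0)=0.
\end{gathered}
\end{equation}

Our sign convention makes $R(X,Y,Y,X)$ the sectional curvature. Let $S=\Ric-\frac{\mathrm{scal}}{2(n-1)}g$ and $C(X,Y,Z)=(\nabla_XS)(Y,Z)-(\nabla_YS)(X,Z)$, so that harmonic Weyl tensor means $C=0$. For any metric, with cyclic sums over $X,Y,Z$,
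\begin{align}
\sum_{\mathrm{cyc}}(\nabla_XW)(Y,Z,T,T')&=\frac{-1}{n-2}\sum_{\mathrm{cyc}}\big(C(X,Y,T')g(Z,T)-C(X,Y,T)g(Z,T')\big),\label{B1}\\
\sum_{p=1}^n(\nabla_{e_p}W)(X,Y,Z,e_p)&=\frac{n-3}{n-2}\,C(X,Y,Z).\label{B2}
\end{align}
For the metric $\hat g$, all objects being computed in that metric, \eqref{ES} and \eqref{pot} give
\begin{equation}\label{Cotton}
\begin{split}
\alpha^{-1}C(X,Y,Z)={}&\df\phi(Y)\Hess\phi(X,Z)-\df\phi(X)\Hess\phi(Y,Z)\\
&+\tfrac1{n-1}\big(\theta(X)\hat g(Y,Z)-\theta(Y)\hat g(X,Z)\big),
\end{split}
\end{equation}
where $\theta=U\df\phi-\Hess\phi(\nabla\phi,\cdot)$.

At regular points of $w$ we put
\[
y=|\nabla\phi|,\qquad u=\nabla\phi/y,\qquad A=\nabla u|_{u^\perp},\qquad H=\tr A,\qquad a=\nabla_uu .
\]
Thus $A=y^{-1}\Hess\phi|_{u^\perp}$ is the shape operator of the level set $\Sigma$, and $a=\nabla^\Sigma\log y$. We write $\Ao$ for the trace free part of $A$. By \eqref{QE}, $\nabla w$ is an eigenvector of $\Ric$ exactly where $a=0$. For $X,Y,Z\perp u$ and an orthonormal basis $e_i$ of $u^\perp$ define
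\[
B(X,Y,Z)=W(X,Y,u,Z),\qquad
\mathcal T_{il}=\sum_{j,k}(B_{ijk}+B_{ikj})(B_{ljk}+B_{lkj}).
\]
The tensor $B$ is skew in its first two entries and trace free, and its cyclic sum is zero. It follows that
\begin{equation}\label{eqT}
\mathcal T\geq0,\qquad \tr\,\mathcal T=3|B|^2 .
\end{equation}
Under \eqref{RF}, the condition \eqref{ZR} is equivalent to $B=0$.

\begin{proposition}\label{propFormulas}
Suppose that $n\geq 4$ and \eqref{RF} holds. At regular points of $w$, for $X\perp u$,
\begin{gather}
\sum_jB(X,\Ao e_j,e_j)=-\frac{n-3}{n-1}\,\alpha y^2g(a,X),\label{F1}\\
\frac{n-3}{n-1}\,\alpha y^2\Delta_\Sigma\log y+\frac{n-3}{n-2}\,\alpha y^2|\Ao|^2+\frac12|B|^2=W(A,A),\label{F2}\\
\frac12\,u\big(|B|^2\big)=-g(A,\mathcal T)-\nu y|B|^2+\mathcal E.\label{F3}
\end{gather}
Here $W(A,A)=\sum W(e_k,e_j,Ae_j,Ae_k)$ and $\mathcal E=\sum W(e_i,e_j,a,e_k)B_{ijk}$. Moreover
\begin{equation}\label{err}
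|\mathcal E|\leq Ky^{-2}|W|\,|\Ao|\,|B|^2,
\end{equation}
and $W(A,A)=\mathcal E=0$ when $n=4$.
\end{proposition}

\begin{proof}
We first compute in the metric $\hat g$, omitting the hats. Let $D$ be the induced connection on $u^\perp$. For $X,Y,Z\perp u$ and any vector $\zeta$, differentiating \eqref{RF} and the definition of $B$ gives
\begin{align}
(\nabla_\zeta W)(X,u,u,Y)&=B(\nabla_\zeta u,X,Y)+B(\nabla_\zeta u,Y,X),\label{D1}\\
(\nabla_\zeta W)(X,Y,u,Z)&=(D_\zeta B)(X,Y,Z)-W(X,Y,\nabla_\zeta u,Z).\label{D2}
\end{align}
The form $\theta$ is dual to $y^2(Hu-a)$, so \eqref{Cotton} yields
\begin{equation}\label{Ccomp}
\begin{gathered}
C(X,u,u)=\tfrac{n-2}{n-1}\alpha y^2g(a,X),\qquad C(u,X,Y)=-\alpha y^2g(\Ao X,Y),\\
C(X,Y,Z)=-\tfrac{\alpha y^2}{n-1}\big(g(a,X)g(Y,Z)-g(a,Y)g(X,Z)\big).
\end{gathered}
\end{equation}
Evaluating \eqref{B2} on $(X,u,u)$ and using \eqref{D1} gives \eqref{F1}.

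Evaluating \eqref{B2} on $(u,e_i,e_k)$ gives
\[
\sum_j\big(D_jB_{kji}-W(e_k,e_j,Ae_j,e_i)\big)+B(a,e_i,e_k)+B(a,e_k,e_i)=-\tfrac{n-3}{n-2}\alpha y^2\Ao_{ik}.
\]
We contract this with $A_{ik}$. Since $\Ric(u,X)=0$ by \eqref{ES}, the Codazzi equation reads $B_{ijk}=D_iA_{jk}-D_jA_{ik}$. Together with \eqref{F1} this shows that
\begin{align*}
\sum A_{ik}D_jB_{kji}&=\tfrac{n-3}{n-1}\alpha\,\mathrm{div}_\Sigma(y^2a)+\tfrac12|B|^2,\\
2\sum A_{ik}B(a,e_i,e_k)&=-2\tfrac{n-3}{n-1}\alpha y^2|a|^2 .
\end{align*}
As $\mathrm{div}_\Sigma(y^2a)=y^2(\Delta_\Sigma\log y+2|a|^2)$, we obtain \eqref{F2}.

Next apply \eqref{B1} to the triple $u,X,Y$ with $(T,T')=(u,Z)$. By \eqref{D1} and \eqref{D2} the left hand side is
\begin{multline*}
(D_uB)(X,Y,Z)-W(X,Y,a,Z)\\
+B(AX,Y,Z)+B(AX,Z,Y)-B(AY,X,Z)-B(AY,Z,X).
\end{multline*}
By \eqref{Ccomp} the right hand side is a multiple of $g(a,X)g(Y,Z)-g(a,Y)g(X,Z)$, which is orthogonal to $B$. Contracting with $B$ gives $\frac12u(|B|^2)=-g(A,\mathcal T)+\mathcal E$.

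Now we return to $g$. In corresponding orthonormal frames
\[
\hat y=w^{-\nu}y,\qquad \hat a=w^{-\nu}a,\qquad \hat A=w^{-\nu}(A+\nu y\,\mathrm{id}),\qquad \hat W=w^{-2\nu}W .
\]
The restriction of $W$ to $u^\perp$ has zero Ricci contraction by \eqref{RF}, so $W(A,A)=W(\Ao,\Ao)$. As $w$ is constant on $\Sigma$, the formulas \eqref{F1} and \eqref{F2} keep their form. By \eqref{eqT} the last formula acquires the term $(2\nu-3\nu)y|B|^2$, which gives \eqref{F3}.

The estimate \eqref{err} follows from \eqref{F1}. When $n=4$, the restriction of $W$ to $u^\perp$ is a Ricci flat algebraic curvature tensor in dimension three, so it is zero.
\end{proof}

\section{Proof of Theorem \ref{thmLocal}}

The main work of this section is the following proposition.

\begin{proposition}\label{propRect}
Suppose that $n\geq4$, that \eqref{RF} holds, and that $a=0$ near a regular point of $w$. Then \eqref{WP} holds around that point.
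\end{proposition}

We work in the metric $\hat g$ and set $d=n-1\geq3$. Since $a=0$, a neighborhood of the point is the product of an interval around $0$ and a connected manifold $N$, with $\hat g=\df\tau^2+g_\tau$ and $\phi=\phi(\tau)$. A dot denotes $\df/\df\tau$, and $A$, $H$ are taken with respect to $\partial_\tau$. By \eqref{RF} and \eqref{ES},
\begin{equation}\label{rad}
\begin{gathered}
R(X,\partial_\tau)\partial_\tau=\kappa X\quad\text{for } X\perp\partial_\tau,\\
d\,\kappa=\alpha\dot\phi^2+V(\phi),\qquad \ddot\phi+H\dot\phi=U(\phi).
\end{gathered}
\end{equation}
In particular $\kappa$ and $H$ depend only on $\tau$.

Let $f_1,f_2$ solve $\ddot f+\kappa f=0$ with initial data $(1,0)$ and $(0,1)$. The Jacobi equation shows that $g_\tau=g_0(J\cdot,J\cdot)$ with $J=f_1+f_2A_0$, where $A_0$ is the shape operator at $\tau=0$. Since $\det J=\exp\int_0^\tau H$ is constant on $N$ for every $\tau$, the eigenvalues of $A_0$ are constant. Let $E_1,\dots,E_k$ be the eigendistributions, of ranks $r_1,\dots,r_k$. Then $g_\tau=\sum_Ih_I^2(\tau)\,g_0|_{E_I}$, where the $h_I$ are pairwise independent solutions of $\ddot f+\kappa f=0$.

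If $k=1$, the Gauss equation shows that $g_0$ is Einstein, and $g=w^{-2\nu}\hat g$ has the form \eqref{WP}. So it suffices to rule out $k\geq2$.

Assume $k\geq 2$. Choose a solution $f$ which is positive near $\tau=0$, and define a new variable $s$ by $\dot s=z:=f^{-2}$. Every solution is then $f$ times an affine function of $s$. After rescaling the metrics on the $E_I$ by constants,
\[
g_\tau=z^{-1}\gamma_s,\qquad \gamma_s=\sum_I\ell_I^2(s)\gamma_I,
\]
with $\ell_I$ affine. We make the following choices.
\begin{itemize}
\item If $k\geq3$, take $f$ not proportional to any $h_I$. Then we may take $\ell_I=s-p_I$ with distinct $p_I$.
\item If $k=2$, arrange that $r_1\leq r_2$ and take $f=h_2$. After translating $s$ and possibly reversing $\tau$, we have $\ell_1=s>0$ and $\ell_2=1$.
\end{itemize}
A prime on a function of $s$ denotes $\df/\df s$. Put
\[
x_I=\ell_I'/\ell_I,\qquad x=\sum_I r_Ix_I,\qquad G=\alpha z\phi'^2>0 .
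\]
The principal curvatures are $A_I=zx_I-\frac12z'$, and $\kappa=\frac12zz''-\frac14z'^2$. Hence \eqref{rad} becomes
\begin{align}
V(\phi)&=\tfrac d2zz''-\tfrac d4z'^2-zG,\label{eqV}\\
U(\phi)&=z^2\phi''+z\big(zx-\tfrac{d-2}2z'\big)\phi'.\label{eqU}
\end{align}
Fix a point of $N$, and let $\rho_I(s)$ be the average Ricci curvature of $\gamma_s$ on $E_I$ at that point. The Gauss equation says that $z\rho_I=V-\kappa+A_I(H-A_I)$. Substituting \eqref{eqV} gives
\begin{equation}\label{Gauss}
\rho_I=zx_I(x-x_I)-\tfrac12z'\big(x+(d-2)x_I\big)+\tfrac{d-1}2z''-G,
\end{equation}
and therefore
\begin{equation}\label{diff}
\rho_I-\rho_J=(x_I-x_J)\Big(z(x-x_I-x_J)-\tfrac{d-2}2z'\Big).
\end{equation}

Next we compute $\rho_I$ intrinsically. Let $e_i$ be an orthonormal frame for $\sum\gamma_I$ adapted to the splitting, and write $i\in I$ if $e_i\in E_I$. Let $[e_i,e_j]=\sum_l c_{ij}^le_l$, and at the chosen point set
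\[
[IJ|L]=\sum_{i\in I,\,j\in J,\,l\in L}(c_{ij}^l)^2\geq0 .
\]

\begin{lemma}
There are constants $k_I$ such that
\begin{equation}\label{rho}
r_I\rho_I=\frac{k_I}{\ell_I^2}-\frac12\sum_{J}\sum_{L\neq I,J}[IJ|L]\frac{\ell_L^2}{\ell_I^2\ell_J^2}+\frac14\sum_{J,L\neq I}[JL|I]\frac{\ell_I^2}{\ell_J^2\ell_L^2}.
\end{equation}
\end{lemma}

\begin{proof}
The contracted Codazzi equation gives $\mathrm{div}A=0$ on each level set. Its component along $e_j$, $j\in J$, says that
\[
\sum_{I\neq J}(x_I-x_J)\sum_{i\in I}c_{ji}^i=0
\]
for all $s$. The functions $x_I-x_J$, $I\neq J$, are linearly independent, so
\begin{equation}\label{minimal}
\sum_{i\in I}c_{ji}^i=0\quad\text{on $N$, for } j\notin I .
\end{equation}
In any orthonormal frame, with $t_j=\sum_lc_{jl}^l$, Koszul's formula gives
\begin{multline*}
\Ric(e_i,e_i)=-\frac12\sum_{j,l}(c_{ij}^l)^2+\frac14\sum_{j,l}(c_{jl}^i)^2-\frac12\sum_{j,l}c_{ij}^lc_{il}^j\\
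+e_i(t_i)+\sum_j\big(e_j(c_{ji}^i)-t_jc_{ji}^i\big).
\end{multline*}
Apply this to the frame $e_i/\ell_I$ of $\gamma_s$, whose structure functions are $c_{ij}^l\ell_L/(\ell_I\ell_J)$, and sum over $i\in I$. The third and fourth terms are multiples of $\ell_I^{-2}$, and so is the fifth by \eqref{minimal}. In the first sum the terms with $l\in I$, $j\notin I$ cancel the terms of the second sum in which exactly one of $j,l$ lies in $I$. The terms of the first sum with $j,l$ in the same block, and those of the second with $j,l\in I$, are multiples of $\ell_I^{-2}$. What is left is \eqref{rho}.
\end{proof}

\begin{lemma}\label{lemThree}
The case $k\geq3$ does not occur.
\end{lemma}

\begin{proof}
For distinct $I,J,L$, equation \eqref{diff} gives
\[
z(x_L-x_J)=\frac{\rho_I-\rho_J}{x_I-x_J}-\frac{\rho_I-\rho_L}{x_I-x_L}.
\]
Since $x_I-x_J=(p_I-p_J)/(\ell_I\ell_J)$, it follows from \eqref{rho} that $z$ is rational, that $z=O(s^2)$ at infinity, and that its finite poles are among the $p_I$. Thus \eqref{diff} is an identity of rational functions.

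Suppose that $z$ has a pole, say at $p_1=0$, with $z\sim\zeta s^{-q}$, $q\geq1$, $\zeta\neq0$. For $J\neq1$ put $\omega_J=[11|J]\,p_J^2/(4r_J)\geq0$. Near $s=0$, \eqref{rho} gives
\begin{align*}
\rho_J&=\omega_J\big(s^{-4}+2x_J(0)s^{-3}\big)+O(s^{-2}),\\
\rho_1&=-\frac1{2r_1}\sum_{L\neq1}[11|L]\,\ell_L^2\,s^{-4}+O(s^{-2}).
\end{align*}
On the other hand, by \eqref{diff},
\[
\rho_1-\rho_J\sim\zeta\big(r_1-1+\tfrac{q(d-2)}{2}\big)s^{-q-2}.
\]
This pole has order at least three, so some $[11|L]$ is positive. Hence $q=2$ and $\zeta<0$. Applying \eqref{diff} to the indices $2$ and $3$ now gives
\[
\rho_2-\rho_3=\big(x_2(0)-x_3(0)\big)\zeta(r_1+d-2)s^{-3}+O(s^{-2}).
\]
Comparing coefficients, $\omega_2=\omega_3$ and $2\omega_2=\zeta(r_1+d-2)<0$, which is impossible.

So $z$ is a polynomial of degree at most two, and $\kappa$ is constant. By \eqref{Gauss}, $G$ is rational. Multiply the last equation of \eqref{rad} by $\alpha\dot\phi$, and use $\alpha\dot\phi^2=zG$, $2\alpha U=(d-1)V'$ and $V=d\kappa-zG$. We get
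\[
\tfrac d2z(zG)'+\big(zx-\tfrac d2z'\big)zG=0,\qquad\text{that is,}\qquad \frac{G'}{G}=-\frac2d\sum_I\frac{r_I}{s-p_I}.
\]
The residues of $G'/G$ are integers, so $r_I\geq d/2$ for every $I$. This contradicts $\sum r_I=d$ and $k\geq3$.
\end{proof}

\begin{lemma}\label{lemTwo}
The case $k=2$ does not occur.
\end{lemma}

\begin{proof}
Let $P=[11|2]$, $Q=[22|1]$ and $\beta=2(r_1-1)/(d-2)\in[0,1]$. Note that $r_2\geq2$, and that $P=0$ if $\beta=0$. By \eqref{rho} and \eqref{diff},
\begin{gather*}
r_1\rho_1=k_1s^{-2}-\tfrac12Ps^{-4}+\tfrac14Qs^2,\qquad r_2\rho_2=k_2+\tfrac14Ps^{-4}-\tfrac12Qs^2,\\
\tfrac{d-2}2(\beta z-sz')=s^2(\rho_1-\rho_2).
\end{gather*}
Differentiating the last equation and solving for $z'$, we find
\begin{equation}\label{zprime}
z'=b_1s^{-3}-b_0s^{\beta-1}+b_2s-b_3s^3,
\end{equation}
where $b_0$ is a constant of integration and
\[
b_1=\frac{P(2/r_1+1/r_2)}{(d-2)(\beta+2)},\qquad b_2=\frac{2k_2}{r_2(r_2-1)},\qquad b_3=\frac{Q(1/r_1+2/r_2)}{2d-3-r_1}.
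\]
Equation \eqref{Gauss} for $I=2$ is $G=\frac{d-1}2z''-\frac{r_1}{2s}z'-\rho_2$. The constant terms cancel, and
\begin{equation}\label{eqG}
G=c_0s^{\beta-2}-c_1s^{-4}-c_2s^2,
\end{equation}
with
\begin{gather*}
c_0=\tfrac12\big((d-1)(1-\beta)+r_1\big)b_0,\qquad c_1=\tfrac12(3d-3+r_1)b_1+\tfrac{P}{4r_2}\geq\tfrac{P}{4r_2},\\
c_2=\tfrac12(3d-3-r_1)b_3-\tfrac{Q}{2r_2}\geq\tfrac Q{2r_2}.
\end{gather*}
Since $G$ is positive somewhere, $b_0>0$. Also $s^{2-\beta}G$ is a concave function of $\log s$, so the zeros of $G$ in $(0,\infty)$ are simple.

These formulas extend $z$ and $G$ to $(0,\infty)$. Let $(s_-,s_+)$ be the largest interval containing the original one on which both are positive. Extend $\phi$ to it by $\phi'=\pm\sqrt{G/(\alpha z)}$. By analyticity \eqref{eqV} and \eqref{eqU} hold on all of $(s_-,s_+)$. We examine the endpoints.

\emph{We have $s_->0$.} Otherwise $P=0$ by \eqref{eqG}. Suppose first that $\beta>0$. As $s\to0$, $z$ has a finite limit $z_0$, which is positive because $z'<0$ near $0$. Then $\phi'\sim cs^{\beta/2-1}$ with $c\neq0$, so $\phi$ is bounded. But the right hand side of \eqref{eqU} is asymptotic to $cz_0^2(r_1-1+\frac\beta2)s^{\beta/2-2}$, which is unbounded. Suppose next that $\beta=0$. Then $z\sim b_0|\log s|$ and $c_0=\frac d2b_0$, so $\frac d2z''-G$ is bounded and \eqref{eqV} gives $V(\phi)\sim-\frac d4b_0^2s^{-2}$. However $\phi=O(|\log s|^{1/2})$, so this contradicts the growth bound in \eqref{pot}.

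\emph{We have $s_+<\infty$.} Otherwise $Q=0$ by \eqref{eqG}, and $z>0$ forces $b_2>0$. As $s\to\infty$ we get $z\sim\frac12b_2s^2$ and $\phi'\sim cs^{\beta/2-2}$ with $c\neq0$. Again $\phi$ is bounded, while the right hand side of \eqref{eqU} is asymptotic to $\frac14cb_2^2(\frac\beta2-r_2)s^{\beta/2+1}$.

\emph{Both $z$ and $z'$ vanish at each endpoint $s_0$.} If $z(s_0)>0$, then $G$ has a simple zero at $s_0$. In that case $\phi$ and $\phi'$ are bounded and $\phi''$ is not, contrary to \eqref{eqU}. Suppose that $z(s_0)=0$ and $z'(s_0)\neq0$. Then $\phi'$ is $|s-s_0|^{l/2-1}$ times a non-vanishing analytic function, where $l\in\{1,2\}$. So $\phi$ has a finite limit $\phi_0$, and \eqref{eqU} gives
\[
U(\phi)=\tfrac14l(l-d)z'(s_0)^2(\phi-\phi_0)(1+o(1)).
\]
Thus $U(\phi_0)=0$ and, as $d\geq 3$, $U'(\phi_0)<0$. By \eqref{eqV} we also have $V(\phi_0)=-\frac d4z'(s_0)^2<0$. This contradicts \eqref{pot}.

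Hence $z'$ vanishes at $s_-$, at $s_+$ and, by Rolle's theorem, at a point in between. A non-trivial combination of $j$ distinct real powers of $s$ has at most $j-1$ positive zeros, counted with multiplicity. So all four coefficients in \eqref{zprime} are non-zero, and these three zeros are simple and are the only ones. Since $b_1>0$, $z'$ is positive on $(0,s_-)$ and negative just after $s_-$. This is impossible, because $z(s_-)=0$ and $z>0$ on $(s_-,s_+)$.
\end{proof}

Lemmas \ref{lemThree} and \ref{lemTwo} prove Proposition \ref{propRect}.

\begin{proof}[Proof of Theorem \ref{thmLocal}]
A metric of the form \eqref{WP} has harmonic Weyl tensor \cite[16.26]{Besse}, and it is conformal to the product of an interval and an Einstein manifold, so $W(\partial_t,\cdot,\cdot,\cdot)=0$. As regular points are dense, (d) implies (b) and (c).

By \eqref{F1}, (b) implies (a). The Cotton tensors of $g$ and $\hat g$ differ by a multiple of $W(\cdot,\cdot,\cdot,\nabla\phi)$, which vanishes on $(X,u,u)$. So (c) implies (a) by \eqref{Ccomp}.

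Assume (a). By Proposition \ref{propRect}, \eqref{WP} holds on some open set. Then (b) holds there, and hence everywhere by analyticity. Now \eqref{F1} gives $a=0$ at all regular points, and Proposition \ref{propRect} gives (d).
\end{proof}

\begin{remark}\label{remSoliton}
Let $\Ric+\Hess f=\lambda g$ be a gradient Ricci soliton, so that $\Delta f-|\nabla f|^2=c-2\lambda f$ for a constant $c$. The metric $\hat g=e^{-2f/(n-2)}g$ satisfies \eqref{ES} with $\phi=f$, $\alpha=1/(n-2)$ and
\[
U=e^{2f/(n-2)}(c-2\lambda f),\qquad V=e^{2f/(n-2)}\Big(\lambda+\frac{c-2\lambda f}{n-2}\Big).
\]
These functions satisfy \eqref{pot}, and solitons are analytic. Nothing else was used above, so Theorem \ref{thmLocal} holds for gradient Ricci solitons with $f$ in place of $w$.
\end{remark}

\section{The boundary and non-degenerate extrema}

In this section we use \eqref{F3} to carry the vanishing of $B$ along the integral curves of $u$. Throughout, $n\geq4$ and \eqref{RF} holds. We start at the boundary.

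\begin{proposition}\label{propBoundary}
If $\partial M\neq\emptyset$, then $B=0$ on a non-empty open set.
\end{proposition}

\begin{proof}
Near a boundary point the field $u=\nabla w/|\nabla w|$ is smooth up to $\partial M$ and points inward. There $A$ and $W$ are bounded, and $y=|\nabla w|/w\geq1$. Since $u(w^{2\nu})=2\nu yw^{2\nu}$, formulas \eqref{F3} and \eqref{err} give
\[
u\big(w^{2\nu}|B|^2\big)\leq Kw^{2\nu}|B|^2 .
\]
As $w^{2\nu}|B|^2$ is zero on $\partial M$, it vanishes along the integral curves issuing from $\partial M$ near this point.
\end{proof}

At a critical point the term $\mathcal E$ is singular, and we first need some information on Taylor expansions.

\begin{lemma}\label{lemTaylor}
Let $p$ be an interior critical point of $w$ at which $\Hess\phi$ is definite. Then $W$ and $\nabla W$ vanish at $p$, and $\Hess\phi$ is a multiple of $g$ at $p$.
\end{lemma}

\begin{proof}
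The statement is unchanged if $g$ is replaced by $\hat g$, so we work in $\hat g$. Take normal coordinates $x_i$ at $p$ in which $\Hess\phi(p)$ is diagonal, with eigenvalues $s_i$. Then $\nabla\phi=\xi+O(|x|^2)$, where $\xi_i=s_ix_i$. The quadratic terms of \eqref{RF} say that all sectional curvatures of $W(p)$ are zero, so $W(p)=0$.

\emph{First derivatives.} At $p$ put
\begin{align*}
J(ad,bc,e)&=\nabla_eW_{abcd}+\nabla_eW_{acbd},\\
\Lambda(bc;ade)&=J(ad,bc,e)+J(de,bc,a)+J(ea,bc,d).
\end{align*}
Then $J$ is symmetric within each pair and under exchange of the pairs, and $\Lambda(bc;ade)$ is symmetric in $a,d,e$. Since $C(p)=0$ by \eqref{Cotton}, the identity \eqref{B1} gives
\[
(\nabla_XW)(X,Y,Y,Z)+(\nabla_YW)(Y,X,X,Z)=(\nabla_ZW)(X,Y,Y,X)
\]
at $p$. After polarization this says that
\[
4J(ad,bc,e)=\Lambda(bc;ade)+\Lambda(ad;bce).
\]
The cubic terms of \eqref{RF} are $\sum_{a,d,e}s_e^{-1}J(ad,bc,e)\xi_a\xi_d\xi_e=0$. Thus $s_e^{-1}J(ad,bc,e)$ is orthogonal to every tensor which is symmetric in $a,d,e$. Exchanging the pairs, the same holds for $b,c,e$. Therefore $\sum s_e^{-1}J(ad,bc,e)^2=0$. The $s_e$ have one sign, so $J=0$ and $\nabla W(p)=0$.

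\emph{Second derivatives.} For $i\neq j$ let $P_{ij,k}$ be the coefficient of $x_k^2$ in $W_{ijji}$. For distinct $i,j,k$ let $Q_{j,ik}$ be the coefficient of $x_ix_k$ in $W_{ijjk}$. From now on $i,j,k$ are distinct. The coefficients of $x_k^4$ and $x_i^2x_k^2$ in $W(\nabla\phi,\partial_j,\partial_j,\nabla\phi)=0$ give
\[
P_{jk,k}=0,\qquad s_i^2P_{ij,k}+s_k^2P_{jk,i}+2s_is_kQ_{j,ik}=0 .
\]
Apply \eqref{B1} to the triple $\partial_k,\partial_i,\partial_j$ with $(T,T')=(\partial_j,\partial_i)$, and take the coefficient of $x_k$. With $U_0=\sum_l s_l$, formula \eqref{Cotton} gives
\[
2P_{ij,k}-Q_{j,ik}-Q_{i,jk}=-\frac{\alpha s_k}{n-2}\Big(\frac{2(U_0-s_k)}{n-1}-s_i-s_j\Big).
\]
For a fixed set $\{i,j,k\}$ write $\Gamma=s_i+s_j+s_k$ and $P_{ij,k}=-\frac{2\alpha}{n-2}s_k^2q_k$, and define $q_i,q_j$ in the same way. Then $Q_{j,ik}=\frac{\alpha}{n-2}s_is_k(q_i+q_k)$, and the last equation becomes
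\begin{equation}\label{eqq}
(2s_k+\Gamma)q_k+s_iq_i+s_jq_j+s_kq_k=\frac{2U_0}{n-1}-\Gamma+\frac{n-3}{n-1}s_k .
\end{equation}
We denote this $q_k$ by $q_k^{ijk}$. Since $W$ is trace free and $P_{ik,k}=0$,
\begin{equation}\label{eqtrace}
\sum_{j\neq i,k}q_k^{ijk}=0\qquad\text{for all } i\neq k.
\end{equation}

Equations \eqref{eqq} and \eqref{eqtrace} are unchanged if all $s_l$ change sign, so we may assume that $s_l>0$. Solving \eqref{eqq} and its two permutations gives, for $l\in\{i,j,k\}$,
\[
q_l^{ijk}=\frac{n-3}{2(n-1)}-\frac{Y_{ijk}}{2s_l+\Gamma},
\]
where
\[
Y_{ijk}\Big(1+\sum_{l\in\{i,j,k\}}\frac{s_l}{2s_l+\Gamma}\Big)=\frac{2\big((n-2)\Gamma-U_0\big)}{n-1}.
\]
Let $s_i$ be the largest eigenvalue and $k\neq i$. Then $U_0\leq\Gamma+(n-3)s_i<(n-2)\Gamma$, so $Y_{ijk}>0$ for every $j$. If $s_k<s_i$, it follows that $q_i^{ijk}>q_k^{ijk}$ for every $j$. But by \eqref{eqtrace} both sides sum to zero over $j$. So all the eigenvalues are equal.
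\end{proof}

\begin{proposition}\label{propExtremum}
If $w$ has a non-degenerate local extremum at an interior point $p$, then $B=0$ on a punctured neighborhood of $p$.
\end{proposition}

\begin{proof}
Let $r$ be the distance to $p$. Near $p$, $y$ is comparable to $r$, and Lemma \ref{lemTaylor} gives $W=O(r^2)$ and $\Ao=O(1)$. So $|\mathcal E|\leq K|B|^2$ by \eqref{err}. Let $\epsilon=1$ for a minimum and $\epsilon=-1$ for a maximum. Then $\epsilon A\geq0$ near $p$, and \eqref{F3} and \eqref{eqT} give $\epsilon u(|B|^2)\leq K|B|^2$. Every nearby point lies on an integral curve of $\epsilon u$ which issues from $p$ and has finite length. Since $|B|\to0$ at $p$, we get $B=0$ along this curve.
\end{proof}

\section{Dimension four and the proof of Theorem \ref{thmMain}}

In this section $n=4$, $\partial M=\emptyset$, and $(M,g,w)$ is complete, non-trivial and satisfies \eqref{RF}. We will see that Proposition \ref{propFormulas} gives a closed system of differential inequalities along each integral curve of $u$. Following the curve in the direction of decreasing $w$ then forces $B$ to vanish.

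Put
\[
h=H+my,\qquad \sigma=|\Ao|,\qquad b=|B|/y,
\]
and let a dot denote the derivative along $u$. Since $W$ vanishes on $u^\perp$, it is determined by $B$, and \eqref{F2} reads
\begin{equation}\label{super}
\Delta_\Sigma\log y=-\tfrac32\sigma^2-\tfrac3{2\alpha}b^2 .
\end{equation}

\begin{lemma}
Along an integral curve of $u$ we have
\begin{align}
\dot y&=F-hy,\label{O1}\\
\dot h&\leq-\lambda-\tfrac13H^2-my^2-\tfrac52\sigma^2-\tfrac3{2\alpha}b^2\leq-\lambda-\frac{h^2}{m+3}.\label{O2}
\end{align}
Moreover $B$ vanishes either everywhere or nowhere on the curve, and in the second case
\begin{equation}\label{O3}
\frac{\dot b}{b}\leq\frac m2y+\sqrt{3/2}\,\sigma-\frac Fy .
\end{equation}
\end{lemma}

\begin{proof}
Equation \eqref{O1} is \eqref{eqF}. The trace of the Riccati equation is
\[
\dot H=-|A|^2-\Ric(u,u)+\mathrm{div}_\Sigma a-|a|^2,
\]
and $\Ric(u,u)=\lambda+m(\dot y+y^2)$ by \eqref{QE}. With \eqref{super} and the Cauchy--Schwarz inequality this gives \eqref{O2}.

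By the symmetries of $B$ we can write $B_{ijk}=\sum_l\varepsilon_{ijl}\beta_{lk}$, where $\varepsilon$ is the volume form of $u^\perp$ and $\beta$ is symmetric and trace free. Diagonalize $\beta$, with eigenvalues $\beta_i$. Then $|B|^2=2|\beta|^2$, and $\mathcal T$ is diagonal with entries $4|\beta|^2-6\beta_i^2$. As $\sum\beta_i^4=\frac12|\beta|^4$, the trace free part of $\mathcal T$ has norm $\sqrt{3/2}\,|B|^2$. Since $\nu=m/2$ and $\mathcal E=0$, formula \eqref{F3} gives
\[
\Big|\tfrac12u(|B|^2)+\big(H+\tfrac m2y\big)|B|^2\Big|\leq\sqrt{3/2}\,\sigma|B|^2 .
\]
The remaining claims follow from this and \eqref{O1}.
\end{proof}

We first consider curves which can be followed backwards forever.

\begin{lemma}\label{lemInfinite}
If an integral curve of $u$ is defined on $(-\infty,0]$, then $B=0$ along it.
\end{lemma}

\begin{proof}
Suppose that $b>0$ on the curve. The function $h$ is bounded on $(-\infty,0]$. Indeed, by \eqref{O2} a value above $\sqrt{(m+3)|\lambda|}$ would lead to blow up in finite backward time, and $h$ is decreasing wherever it is below $-\sqrt{(m+3)|\lambda|}$. Integrating \eqref{O2} therefore gives
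\[
\frac1L\int_{-L}^0\Big(\tfrac13H^2+my^2+\tfrac52\sigma^2+\tfrac3{2\alpha}b^2\Big)\df t\leq-\lambda+O(1/L).
\]
So $\lambda\leq0$, and there is a sequence $L_j\to\infty$ for which $y(-L_j)$ and $b(-L_j)$ are bounded. Write $\av{\,\cdot\,}$ for the limit of the averages over $[-L_j,0]$. We pass to a subsequence so that the limits used below exist in $[-\infty,\infty]$. The last inequality, \eqref{O1} and \eqref{O3} give, respectively,
\begin{gather}
\tfrac13\av H^2+m\av y^2+\tfrac52\av\sigma^2\leq-\lambda,\label{A1}\\
|\av F|\leq K\av y,\label{A2}\\
\av{F/y}\leq\tfrac m2\av y+\sqrt{3/2}\,\av\sigma.\label{A3}
\end{gather}

Suppose that $\lambda=0$. By a theorem of Case \cite{Case}, a complete non-trivial solution without boundary and with $\lambda=0$ has $\mu>0$. As $w$ increases along the curve, $F\geq F(0)>0$. But $\av y=0$ by \eqref{A1}, which contradicts \eqref{A2}. So we can scale the metric to have $\lambda=-1$.

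Suppose that $\mu\geq0$. Then $F\geq1$, so $\av y\av{F/y}\geq1$. Using \eqref{A3}, $m\geq1$ and \eqref{A1}, we get the contradiction
\[
1\leq\tfrac m2\av y^2+\sqrt{3/2}\,\av y\av\sigma\leq\big(\tfrac m2+\tfrac14\big)\av y^2+\tfrac32\av\sigma^2\leq\tfrac34 .
\]

Finally suppose that $\mu<0$. Then $F=1+\mu w^{-2}<1$ is strictly increasing, and its limit as $t\to-\infty$ is $\av F$. By \eqref{A2} this limit is finite, so $\phi$ is bounded below on the curve. Since $\dot\phi=y$, we get $\av y=0$, and then $\av F=0$. Thus $F>0$, and $F\to0$ as $t\to-\infty$. As $\dot F=2(1-F)y$, the positive function $\eta=y/F$ satisfies
\[
\dot\eta=1-h\eta-2(1-F)\eta^2 .
\]
Large values of $\eta$ would lead to blow up in finite backward time, so $\eta$ is bounded above. Divide the equation by $\eta$ and average. With $\omega=\av{1/\eta}$ we obtain $\omega\geq\av H+2\av\eta$. By \eqref{A3} and \eqref{A1}, $\omega\leq\sqrt{3/5}$ and $|\av H|\leq\sqrt3$. Since $\omega\av\eta\geq1$, it follows that
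\[
2\leq\omega^2-\omega\av H\leq\tfrac35+\tfrac3{\sqrt5}<2,
\]
which is again a contradiction.
\end{proof}

The other integral curves issue from critical points. No non-degeneracy is assumed in the next two lemmas.

\begin{lemma}\label{lemCritical}
If $p$ is a critical point of $w$ with $\Delta\phi(p)>0$, then $W(p)=0$ and $\Hess\phi(p)\geq0$.
\end{lemma}

\begin{proof}
Let $s_1,\dots,s_4$ be the eigenvalues of $\Hess\phi(p)$, where $s_1$ has the smallest absolute value among the non-zero ones. Let $e_1$ be a unit eigenvector for $s_1$. For small $r>0$ the points $\exp_p(re_1)$ are regular, and as $r\to0$ we have $u\to\pm e_1$ and $\nabla^\Sigma y\to0$. Note that
\[
y^2\Delta_\Sigma\log y=\tr_\Sigma\Hess\big(\tfrac12y^2\big)-\Hess\phi(u,u)\,\tr_\Sigma\Hess\phi-2|\nabla^\Sigma y|^2 ,
\]
and that $\Hess(\frac12y^2)=(\Hess\phi)^2$ at $p$. So the left hand side tends to $\sum_{j\geq2}s_j(s_j-s_1)$, and each term of this sum is non-negative. By \eqref{super},
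\[
y^2\Delta_\Sigma\log y\leq-\tfrac3{2\alpha}|B|^2 .
\]
Hence every $s_j$ is $0$ or $s_1$, and $B\to0$. The first fact and $\Delta\phi(p)>0$ give $\Hess\phi(p)\geq0$. The second gives $W(p)=0$.
\end{proof}

\begin{lemma}\label{lemFinite}
If an integral curve of $u$ is defined on $(0,t_0]$ and tends to a critical point $p$ as $t\to0$, then $B=0$ along it.
\end{lemma}

\begin{proof}
Since \eqref{O2} holds on all of $(0,t_0]$, Riccati comparison gives $-K\leq h\leq K/t$.

We claim that $F(p)>0$. Otherwise put $\chi=\phi-\phi(p)>0$. Then $F\leq K\chi$ on the curve, and \eqref{O1} gives $\dot\chi+\dot y\leq K(\chi+y)$. Since $\chi+y\to0$ as $t\to0$, this forces $y=0$, which is false.

So for small $t$ we have $\dot y\geq\frac12F(p)-Ky/t$. Integrating, $y\geq\delta t$ for some $\delta>0$. As $\Delta\phi(p)=F(p)>0$, Lemma \ref{lemCritical} applies. It shows that $\Hess\phi\geq-Ktg$ along the curve, and hence that $A$ is bounded below. Now \eqref{F3} and \eqref{eqT} give $u(|B|^2)\leq K|B|^2$. Since $W(p)=0$, we have $|B|\to0$ as $t\to0$, and so $B=0$.
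\end{proof}

\begin{proof}[Proof of Theorem \ref{thmMain}]
Suppose first that $n=4$ and $\partial M=\emptyset$. Follow the integral curve of $u$ through a regular point backwards as far as possible. By completeness, either it is defined for all negative time or it converges in finite time to a critical point of $w$. By Lemmas \ref{lemInfinite} and \ref{lemFinite}, $B=0$ at every regular point.

In cases (2) and (3), Propositions \ref{propBoundary} and \ref{propExtremum} give $B=0$ on an open set. So in each of the cases (1)--(3), formula \eqref{F1} shows that (4) holds. Theorem \ref{thmLocal}, applied to the interior of $M$, now shows that the Weyl tensor is harmonic, that $B=0$, and that \eqref{WP} holds around regular points. When $n=4$, $B=0$ means that $W=0$. The global statement follows from Theorem \ref{thmHPW}.
\end{proof}

\end{document}
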